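# Reconstructing bounded-degree graphs from effective resistance and covariance queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every connected $n$-vertex graph of bounded degree, with arbitrary positive edge weights, can be reconstructed from $O((n\log n)^{3/2})$ effective resistance queries. No subquadratic bound was known, even for unweighted graphs. We also show that a generic precision matrix with a connected bounded-degree graph can be recovered from $O(n\log n)$ entries of its inverse, which is optimal. The previous bound was $O(n\log^5 n)$ and required bounded treewidth. Both results adapt the landmark method that Mathieu and Zhou used for shortest-path distances.

## 1. Introduction

A hidden connected graph $G$ has a known vertex set $V$ of size $n$, and a known upper bound $\Delta$ on its degrees. We consider two oracles.

* **Effective resistance queries.** The edges have hidden weights $w_{uv}>0$, and $L$ is the weighted Laplacian. A query $(u,v)$ returns $R(u,v)=(e_u-e_v)^TL^+(e_u-e_v)$.
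* **Covariance queries.** A hidden symmetric positive definite matrix $K$ has graph $G$: for $u\ne v$, $K_{uv}\ne0$ exactly when $uv$ is an edge. A query returns one entry of $\Sigma=K^{-1}$.

Answers are exact, and we count only queries. Our algorithms are randomized and always correct, and the bounds are on the expected number of queries.

### Best previous results

**Effective resistance.** Bennett, Black, Nayyeri and Warton [2] studied what can be inferred from a subquadratic number of resistance queries. All $\binom n2$ resistances determine the graph, and without a degree bound $\Omega(n^2)$ are needed even for trees. They reconstruct $G$ with $O(t^2n)$ queries if a tree decomposition of width $t$ is *given*. They leave subquadratic reconstruction open, noting that "subquadratic algorithms are not known for any family of graphs beyond bounded-degree trees."

**Covariance.** Lugosi, Truszkowski, Velona and Zwiernik [9] introduced this model for learning Gaussian graphical models. They assume that $G$ is connected and that $K$ is **generic**, meaning that

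$$\operatorname{rank}\Sigma_{A,B}=\kappa(A,B)\qquad\text{for all }A,B\subseteq V. \tag{1}$$

Here $\kappa(A,B)$ is the least size of a vertex set meeting every $A$–$B$ path, including paths of length zero. The inequality $\le$ in (1) always holds, and equality holds on a dense open set of matrices with graph $G$ [12]. For bounded degree, [9] uses $O(n\log^2n)$ queries on trees and $O(n\log^5n)$ on graphs of bounded treewidth. We know of no earlier subquadratic bound for all bounded-degree graphs.

For the different oracle that returns shortest-path distances in an unweighted graph, the bound $\tilde O(n^{3/2})$ of [7] was recently improved to $n^{4/3+o(1)}$ [4]. Those algorithms test adjacency with one query. With resistances, this test alone needs $\Omega(n)$ queries in general [2].

### New results

**Theorem 1.** Every connected graph of maximum degree at most $\Delta$, with arbitrary positive weights, can be reconstructed together with its weights from $O(\Delta^{17}(n\log n)^{3/2})$ effective resistance queries.

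The same number of covariance queries recovers any positive definite $K$ with such a graph whose off-diagonal entries are nonpositive. No genericity is assumed.

**Theorem 2.** Every generic positive definite $K$ whose graph is connected and has maximum degree at most $\Delta$ can be recovered from $O(\Delta^2n\log n+\Delta^3n)$ covariance queries.

**Corollary 3.** Fix $\Delta\ge3$.

1. The randomized query complexity of the problem in Theorem 2 is $\Theta(n\log n)$.
2. For every connected graph of maximum degree at most $\Delta$ and Lebesgue-almost every choice of weights, $O(n\log n)$ resistance queries suffice.

These are improvements in query complexity. Our algorithms use exhaustive search between queries, whereas those of [9] also run in near-linear time.

### The method

Mathieu and Zhou [10] query a small set of *landmarks* against all vertices. A vertex $u$ *distinguishes* a pair $a,b$ if its distances to them differ by more than one, which shows that $ab$ is not an edge. Pairs with many distinguishers are refuted by the landmarks. A structural argument then confines the pairs with few distinguishers.

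We apply this idea to sparse linear relations in place of pairs. Each column $x=Ke_a$ is sparse and satisfies $(\Sigma x)_u=0$ for all $u\ne a$. So a vertex $u\neq a$ refutes a proposed column $x$ if $(\Sigma x)_u\ne0$. The main work is to confine the sparse vectors that the landmarks do not refute. For arbitrary weights we do this by coupling random walks (Lemma 5). For generic matrices we use separators (Lemma 9).

Several auxiliary devices are borrowed:

* promoting heavily used vertices to landmarks [13, 7];
* iterative reweighting [5];
* barycentric spanners [1];
* a streaming filter in the style of Misra and Gries [11];
* uniqueness of sparse solutions [6];
* sampling against small cuts, in the spirit of Kleinberg [8].

## 2. Preliminaries

For the upper bounds we may assume $\Delta\ge4$. We write $N[Z]$ for the set $Z$ together with its neighbours. The set of **distinguishers** of $x\in\mathbb R^V$ is

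$$D(x)=\operatorname{supp}(\Sigma x).$$

Given landmarks $S\subseteq V$, the **signature** of $x$ is $\sigma(x)=(\Sigma x)_S\in\mathbb R^S$. The signature of a vertex $v$ is $\sigma(e_v)$, and it costs $|S|$ covariance queries. Note that $\sigma(x)=0$ exactly when $S\cap D(x)=\emptyset$, and that

$$\sigma(Ke_a)=(e_a)_S. \tag{2}$$

**From resistances to covariances.** Fix $r\in V$ and put

$$K=L+e_re_r^T. \tag{3}$$

This matrix is positive definite and has graph $G$. Since $K\mathbf1=e_r$, we have $\Sigma e_r=\mathbf1$. If $\mathbf1^Tx=0$, then $y=\Sigma x$ satisfies

$$y_r=0\quad\text{and}\quad Ly=x. \tag{4}$$

Hence $R(u,v)=\Sigma_{uu}+\Sigma_{vv}-2\Sigma_{uv}$, and so

$$\Sigma_{uv}=1+\tfrac12\bigl(R(u,r)+R(v,r)-R(u,v)\bigr). \tag{5}$$

After $n-1$ initial resistance queries, each entry of $\Sigma$ therefore costs at most one more.

**Nonpositive off-diagonal entries.** Let $K$ be as in the second part of Theorem 1. It is an irreducible nonsingular M-matrix, so its inverse is entrywise positive. Query $\varphi=\Sigma e_r$, and put $\Phi=\operatorname{diag}(\varphi)$ and $K'=\Phi K\Phi/\varphi_r$. Then $K'$ has the same sign pattern as $K$, and $K'\mathbf1=e_r$. So $K'$ has the form (3). Its inverse has entries $\varphi_r\Sigma_{uv}/(\varphi_u\varphi_v)$.

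To prove Theorem 1, it thus suffices to recover a matrix of the form (3) from covariance queries.

## 3. Arbitrary weights: proof of Theorem 1

Throughout this section $K$ has the form (3). Let $q\le n$ be a positive integer, to be chosen later, and put

$$k=\Delta^3,\qquad d=128k^6n/q.$$

A **relation** is a pair $(x,b)$, with $x\in\mathbb R^V$ and $b\in V$, such that

$$|\operatorname{supp}x|\le k,\qquad \mathbf1^Tx=0,\qquad x_b=1,\qquad \|x\|_1\le k.$$

A **list system** $\Lambda$ assigns a set $\Lambda(a)\subseteq V$ to each vertex $a$. It **covers** $(x,b)$ if $b\in\Lambda(a)$ for some $a$ with $x_a<0$. A relation is **settled** by $(S,\Lambda)$ if $\sigma(x)\ne0$ or $\Lambda$ covers it.

The algorithm first finds few landmarks and short lists that settle every relation. It then uses them to find the neighbours of each vertex.

### 3.1 The structural lemma

Consider the random walk on $G$ whose transition probabilities are proportional to the edge weights. For $X\subseteq V\setminus\{r\}$, let $\omega_a^X$ be the law of the first vertex outside $X$ visited by the walk from $a$. Time zero counts, so this vertex is $a$ if $a\notin X$.

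**Lemma 4.** If $\mathbf1^Tx=0$, then $r\notin D(x)$ and $\sum_a x_a\,\omega_a^{D(x)}=0$.

*Proof.* Let $y=\Sigma x$. By (4), $r\notin D(x)$ and $Ly=x$. Fix $u\notin D(x)$ and put $h(a)=\omega_a^{D(x)}(u)$. Then $Lh$ vanishes on $D(x)$, while $y$ vanishes off $D(x)$. Hence $x^Th=y^TLh=0$. ∎

The next lemma says that if no vertex distinguishes many relations of a family, then short lists cover half of the family.

**Lemma 5.** Let $\pi$ be a finitely supported probability distribution on relations. Suppose that $\pi(v\in D(x))\le1/q$ for every vertex $v$. Then some list system with lists of size at most $d$ covers relations of total probability at least $1/2$.

*Proof.* Put $p_a=\pi(x_a\ne0)$, so that $\sum_ap_a\le k$. In this proof $a$ and $a'$ range over the vertices for which this probability is positive. We write $\mathbb P$ for probabilities over random walks.

**Step 1: a region for each vertex.** Let $\delta=1/(4k^2)$ and define

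$$Z_a=\{v:\ \pi(v\in D(x)\mid x_a\ne0)\ge\delta\}.$$

By Lemma 4, $r\notin Z_a$. Let $\xi_a$ be the first vertex outside $Z_a$ on a walk from $a$.

If $x_a\ne0$, then $D(x)$ meets $N[a]$, because $x=K(\Sigma x)$. Since $\delta\le1/(\Delta+1)$, some vertex of $N[a]$ belongs to $Z_a$. That is, $a\in N[Z_a]$. Consequently:

$$\text{up to and including its exit from }Z_a,\text{ the walk from }a\text{ stays in }N[Z_a]. \tag{6}$$

For each vertex $v$,

$$\sum_{a:\,v\in Z_a}p_a\le\frac1\delta\sum_a\pi\bigl(v\in D(x),\ x_a\ne0\bigr)\le\frac{k}{\delta q}=\frac{4k^3}q.$$

Summing over a closed neighbourhood and using $\Delta+1\le k$ gives

$$\sum_{a:\,v\in N[Z_a]}p_a\le\frac{4k^4}q. \tag{7}$$

**Step 2: the lists.** Draw an arc $a\to a'$ if $\mathbb P(\xi_a\in N[Z_{a'}])\ge1/(2k^2)$. Apply (7) at $v=\xi_a$ and take expectations. For every $a$ this gives

$$\sum_{a':\,a\to a'}p_{a'}\le M:=\frac{8k^6}q. \tag{8}$$

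In particular, $\sum_{a'}p_{a'}\operatorname{indeg}(a')\le nM$.

Call $a$ *typical* if $p_a\ge1/(8n)$ and $\operatorname{indeg}(a)\le8nM$. The sum of $p_a$ over the other vertices is at most $1/8+1/8$. So, with probability at least $3/4$, every vertex of $\operatorname{supp}x$ is typical.

For typical $a$, let $\Lambda(a)$ consist of the typical vertices joined to $a$ by an arc in either direction. All other lists are empty. By (8), $a$ has at most $8nM$ typical out-neighbours. Thus $|\Lambda(a)|\le16nM=d$.

**Step 3: early exits are rare.** For fixed $x$, put $\varepsilon_a(x)=\mathbb P(\xi_a\in D(x))$. Since $\xi_a\notin Z_a$,

$$\mathbb E_\pi\sum_{a\in\operatorname{supp}x}\varepsilon_a(x)
=\sum_ap_a\sum_v\mathbb P(\xi_a=v)\,\pi(v\in D(x)\mid x_a\ne0)\le k\delta=\frac1{4k}.$$

By Markov's inequality and Step 2, with probability at least $1/2$ every vertex of $\operatorname{supp}x$ is typical and

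$$\sum_{a\in\operatorname{supp}x}\varepsilon_a(x)\le\frac1k. \tag{9}$$

Fix such a relation $(x,b)$. It remains to show that $\Lambda$ covers it.

**Step 4: a coupling.** The positive and negative parts $x^+$ and $x^-$ have the same total mass $s\le k/2$. Start one walk at a random vertex $\alpha$ with law $x^-/s$, and another at a random vertex $\beta$ with law $x^+/s$. By Lemma 4, their first vertices outside $D(x)$ have the same law.

Couple the walks as follows. Sample this common exit vertex, then sample the two initial segments conditionally on it, and then give both walks the same continuation. By the strong Markov property, each walk has the correct law.

Call a walk started at $a$ *early* if it leaves $Z_a$ strictly before it leaves $D(x)$. This implies $\xi_a\in D(x)$. By (9), the probability that either walk is early is at most $1/k$. Also $\mathbb P(\beta=b)=1/s\ge2/k$. So, with probability at least $1/k$, we have $\beta=b$ and neither walk is early.

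On this event, the first walk's exit from $Z_\alpha$ and the second walk's exit from $Z_b$ both occur on the common continuation, possibly at its first vertex. Consider whichever exit occurs first, breaking ties arbitrarily. Applying (6) to the other walk gives

$$\xi_\alpha\in N[Z_b]\quad\text{or}\quad\xi_b\in N[Z_\alpha].$$

There are at most $k$ possible values of $\alpha$. Hence some $a$ with $x_a<0$ satisfies

$$\mathbb P(\xi_a\in N[Z_b])+\mathbb P(\xi_b\in N[Z_a])\ge\frac1{k^2}.$$

So $a\to b$ or $b\to a$. Both vertices are typical, so $b\in\Lambda(a)$. ∎

**Lemma 6.** For every finitely supported distribution on relations, at least one of the following holds.

(a) Some set of at most $q$ vertices meets $D(x)$ with probability at least $1/2$.

(b) Some list system with lists of size at most $d$ covers $(x,b)$ with probability at least $1/4$.

*Proof.* Suppose (a) fails, and start with $Q=\emptyset$. While some vertex $v$ satisfies
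$$\pi\bigl(v\in D(x),\ Q\cap D(x)=\emptyset\bigr)\ge\frac1{2q},$$
add it to $Q$. As (a) fails, this stops with $|Q|<q$, and the event $Q\cap D(x)=\emptyset$ then has probability more than $1/2$. Conditioned on this event, $\pi$ satisfies the hypothesis of Lemma 5. This gives (b). ∎

### 3.2 Settling all relations

**Lemma 7.** With $O(k^2qn\log^2n)$ expected queries, one can find a set $S\ni r$, the signatures of all vertices, and a list system $\Lambda$ such that $(S,\Lambda)$ settles every relation. The largest list size $\ell$ satisfies $\mathbb E\ell=O(kd\log n)$.

*Proof.* Start with $S=\{r\}$ and empty lists. Whenever a vertex enters $S$, query its whole column of $\Sigma$. The algorithm therefore always knows which relations are settled.

A *type* is a pair $(J,b)$ with $b\in J\subseteq V$ and $|J|\le k$. There are at most $n^k$ types, and each starts with weight $1$. A type is *open* if some unsettled relation $(x,b)$ has $\operatorname{supp}x\subseteq J$. While there are open types, perform the following round.

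1. For each open type, choose one such unsettled relation. Let $\pi$ be the law of the relation chosen by a random open type, drawn with probability proportional to its weight.
2. Among list systems with lists of size at most $d$, find one that covers the largest $\pi$-probability. Add its lists to those of $\Lambda$. This needs no queries.
3. Sample $t=\lceil50\ln(4n^q)\rceil$ relations independently from $\pi$. For each sample $(x,b)$, query the columns indexed by $\operatorname{supp}x$ and compute $D(x)$. Add to $S$ a set of $q$ vertices that meets as many of the sampled sets $D(x)$ as possible.
4. Halve the weight of every type whose chosen relation is now settled.

A round costs at most $(kt+q)n=O(kqn\log n)$ queries.

Call a round *successful* if it settles $\pi$-probability at least $1/4$. In case (b) of Lemma 6, step 2 guarantees success. In case (a), use Hoeffding's inequality and a union bound. With probability at least $1-2n^qe^{-t/50}\ge1/2$, the sample estimates $\pi(Q\cap D(x)\ne\emptyset)$ to within $1/10$ for all $q$-sets $Q$. The set chosen in step 3 then settles probability at least $3/10$. So each round succeeds with probability at least $1/2$, conditionally on the past.

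Whenever the weight of $(J,b)$ is halved, one of two things has happened:

* the dimension of $\{x:\operatorname{supp}x\subseteq J,\ \sigma(x)=0\}$ has dropped; or
* $b$ has entered $\Lambda(a)$ for a new vertex $a\in J$.

Each can happen at most $k$ times, so every weight stays at least $4^{-k}$.

Settled relations stay settled, so the total weight of the open types never increases. It starts at most $n^k$, and a successful round multiplies it by at most $7/8$. Hence no type is open after $O(k\log n)$ successful rounds. The expected number of rounds is therefore $O(k\log n)$, and each round adds at most $d$ vertices to each list. ∎

### 3.3 Finding the neighbours

**Lemma 8.** Given the output of Lemma 7, any column $Ke_a$ can be found with $O(k^2(\ell+1))$ further queries.

*Proof.* Start with $C=\{a,r\}$. We perform $\Delta$ iterations, each of which adds at most $\Delta$ vertices to $C$.

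For the analysis of an iteration, suppose that $a$ still has a neighbour outside $C$. Put $w=\sum_{v\notin C}w_{av}$, and fix $b\notin C$ maximizing $w_{ab}$, so that $w_{ab}\ge w/\Delta$. We show that the iteration adds $b$ to $C$. The algorithm does not need to know $w$ or $b$.

**Step 1: a short list containing $b$.** Let $E\subseteq\mathbb R^S$ be spanned by $(e_a)_S$ and the signatures of the vertices in $C$. Let $\mathcal M$ be the set of probability vectors $\mu$ on $V$ with $|\operatorname{supp}\mu|\le\Delta$ and $\sigma(\mu)\in E$. This set is compact, contains $e_a$, and is known to the algorithm.

Let $m=\dim\operatorname{span}\sigma(\mathcal M)$. At the start of any iteration $|C|\le2+\Delta(\Delta-1)$. Since $\Delta\geq4$,

$$m+1\le|C|+2\le\Delta^2.$$

Fix coordinates on $\operatorname{span}\sigma(\mathcal M)$, and choose $\mu_1,\dots,\mu_m\in\mathcal M$ maximizing $|\det(\sigma(\mu_1),\dots,\sigma(\mu_m))|$. By Cramer's rule, every vector of $\sigma(\mathcal M)$ is a combination of the $\sigma(\mu_j)$ with coefficients in $[-1,1]$. Put

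$$A=\bigcup_j\operatorname{supp}\mu_j,\qquad U=\Bigl(A\cup\bigcup_{u\in A}\Lambda(u)\Bigr)\setminus C.$$

Then $|U|\le k(\ell+1)$. We claim that $b\in U$.

Define $\mu_v=w_{av}/w$ for $v\notin C$, and $\mu_v=0$ for $v\in C$. The vector $Ke_a+w\mu$ is supported on $C$, so (2) gives $\mu\in\mathcal M$. Write $\sigma(\mu)=\sum_j\lambda_j\sigma(\mu_j)$ with $|\lambda_j|\le1$.

If $b\in A$, the claim holds. Otherwise put

$$x=\frac w{w_{ab}}\Bigl(\mu-\sum_j\lambda_j\mu_j\Bigr).$$

Then $x_b=1$, and both $|\operatorname{supp}x|$ and $\|x\|_1$ are at most $\Delta(m+1)\le k$. Also $\sigma(x)=0$, and the $r$-coordinate of this equation reads $\mathbf1^Tx=0$. So $(x,b)$ is a relation.

This relation is settled and has zero signature, so $b\in\Lambda(u)$ for some $u$ with $x_u<0$. Since $x\ge0$ outside $A$, we have $u\in A$. This proves the claim.

**Step 2: filtering the list.** Insert the vertices of $U$ one at a time into an initially empty buffer $B$. Whenever $|B|=\Delta+1$, put $Y=C\cup B$, query the missing entries of $\Sigma_{Y,Y}$, and compute

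$$c_u=-\bigl((\Sigma_{Y,Y})^{-1}\bigr)_{au}\qquad(u\in B).$$

Discard from $B$ a vertex with the smallest $c_u$. At the end, add $B$ to $C$.

To see that $b$ is never discarded, let $X=V\setminus Y$. The Schur complement formula gives

$$(\Sigma_{Y,Y})^{-1}=K_{Y,Y}-K_{Y,X}(K_{X,X})^{-1}K_{X,Y}.$$

Since $r\notin X$, the matrix $-(K_{X,X})^{-1}K_{X,Y}$ performs harmonic extension from $Y$ to $X$. Its $(v,u)$ entry is therefore $\omega_v^X(u)$. Hence

$$c_u=w_{au}+\sum_{v\in X}w_{av}\,\omega_v^X(u).$$

It follows that $\sum_{u\in B}c_u\le w$, so the discarded vertex has $c_u\le w/(\Delta+1)$. If $b\in B$, then $c_b\ge w_{ab}\ge w/\Delta$. So $b$ survives.

**Conclusion.** After $\Delta$ iterations, $N[a]\subseteq C$. The column $Ke_a$ is then supported on $C$, and is determined by $\Sigma_{C,C}(Ke_a)_C=(e_a)_C$.

Each insertion costs $O(\Delta^2)$ queries, and the entries of $\Sigma_{C,C}$ cost $O(\Delta^4)$ in all. The total is $O(\Delta\cdot k(\ell+1)\cdot\Delta^2+\Delta^4)=O(k^2(\ell+1))$. ∎

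### 3.4 The total cost

By Lemmas 7 and 8, we recover $K$ with an expected number of queries

$$O\Bigl(k^2qn\log^2n+\frac{k^9n^2\log n}q\Bigr).$$

Take $q=\lceil k^{7/2}\sqrt{n/\log n}\rceil$. The bound becomes $O(k^{11/2}(n\log n)^{3/2})$, and $k^{11/2}\le\Delta^{17}$. If this $q$ exceeds $n$, querying every entry already meets the bound. This proves Theorem 1. ∎

## 4. Generic matrices: proof of Theorem 2

Now $K$ is any positive definite matrix satisfying (1). Its entries may have either sign. Call a set of vertices *dependent* if their signatures are linearly dependent.

### 4.1 Dependencies come from separators

**Lemma 9.** Let $E\subseteq\mathbb R^S$ be a $j$-dimensional space spanned by vertex signatures, and let $V_E=\{v\in V:\sigma(e_v)\in E\}$. There is a partition $V_E=X\cup C$ with $|C|=j$ such that:

1. $X\cap S=\emptyset$ and $N[X]\subseteq V_E$;
2. if $\operatorname{supp}x\subseteq V_E$ and $\sigma(x)=0$, then $D(x)\subseteq X$.

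*Proof.* By (1), some set $C$ of size $j$ meets all $V_E$–$S$ paths. Let $X$ consist of the vertices of $G-C$ that have no path to $S$ in $G-C$. Then $X\cap S=\emptyset$, and both $V_E$ and $N[X]$ lie in $X\cup C$.

The $(S,X)$ block of $\Sigma K=I$ reads

$$\Sigma_{S,X}K_{X,X}+\Sigma_{S,C}K_{C,X}=0.$$

As $K_{X,X}$ is invertible, the signatures of $X$ lie in the span of the $j$ signatures of $C$. That span therefore contains $E$. So the signatures of $C$ form a basis of $E$, and $V_E=X\cup C$. This proves part 1.

For part 2, let $y$ be supported on $X$ with $K_{X,X}y_X=x_X$. Then $x-Ky$ is supported on $C$, and its signature is $\sigma(x)-y_S=0$. The signatures of $C$ are independent, so $x=Ky$. Thus $\Sigma x=y$. ∎

Call $S$ **balanced for** $P\subseteq V$ if $|V_E\cap P|\le|P|/2$ for every space $E$ spanned by at most $2\Delta$ signatures of vertices in $P$. This can be checked from $\Sigma_{S,P}$. Put $m=48\Delta^2$.

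**Lemma 10.** Let $|P|>m$. If $S$ includes $10m$ independent uniform samples from $P$, then $S$ is balanced for $P$ with probability at least $1/2$.

*Proof.* Take a depth-first tour of a spanning tree of $G$, and order $P$ by time of first visit. Cut this order into $m$ consecutive blocks, each of size between $|P|/(2m)$ and $2|P|/m$. The samples miss a given block with probability at most $e^{-5}$. By Markov's inequality, with probability at least $1/2$ they miss at most $m/8$ blocks. Assume this happens.

Take $E$ as in the definition of balance, and write $V_E=X\cup C$ as in Lemma 9. Every edge leaving $V_E$ has an endpoint in $C$, so there are at most $2\Delta^2$ such edges. The tour crosses each of them at most twice. Different blocks occupy disjoint time intervals of the tour, so at most $4\Delta^2$ blocks meet both $V_E$ and its complement.

A block contained in $V_E$ is either missed or contains a vertex of $S\cap V_E\subseteq C$. So at most $4\Delta^2+m/8+2\Delta\le m/4$ blocks meet $V_E$. Together they have at most $|P|/2$ vertices. ∎

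### 4.2 The algorithm

Call $a$ *solved* once the algorithm has output $Ke_a$. By symmetry, every entry of $K$ with a solved index is then known. The procedure $\mathrm{Solve}(T,P)$ has the following precondition:

> $\emptyset\ne T\subseteq P$, all vertices of $P$ are unsolved, $|P\setminus T|\le2\Delta$, and every unsolved neighbour of a vertex of $T$ lies in $P$.

It solves exactly the vertices of $T$. Each call has its own landmarks and signatures. The initial call is $\mathrm{Solve}(V,V)$.

**Step 1: choose landmarks.** If $|P|\le m$, take $S=P$ and query $\Sigma_{S,P}$. Otherwise let $S$ consist of $P\setminus T$ and $10m$ uniform samples from $P$. Query $\Sigma_{S,P}$, and resample until $S$ is balanced for $P$.

**Step 2: remove small dependencies.** While the unsolved vertices of $P$ include a dependent set $J$ with $|J|\le2\Delta+1$, do the following.

Let $E$ be the span of the signatures of $J$, and let $F$ be the set of unsolved vertices in $V_E\cap P$. Start with $I=T'=\emptyset$, and insert the vertices of $F$ into $I$ one at a time. Whenever $I$ becomes dependent:

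* choose $x\ne0$ supported on $I$ with $\sigma(x)=0$;
* query the missing entries of $\Sigma_{I,I}$, and find $u\in I$ with $x_u(\Sigma x)_u\ne0$;
* move $u$ from $I$ to $T'$.

When all of $F$ has been inserted, call $\mathrm{Solve}(T',F)$.

**Step 3: solve the rest.** For each unsolved $a\in T$, let $z$ be the known part of $Ke_a$ on the solved vertices. Query the signatures of the at most $\Delta$ vertices in $\operatorname{supp}z$. Find a vector $x$, supported on $a$ and at most $\Delta$ other unsolved vertices of $P$, such that

$$\sigma(x)=(e_a)_S-\sigma(z). \tag{10}$$

Output $Ke_a=z+x$.

### 4.3 Correctness

If $S=P$, then Step 2 does nothing, because $\Sigma_{P,P}$ is invertible. Otherwise, consider one pass through its loop. We have $\dim E\le2\Delta$, so balance gives $|F|\le|P|/2$.

The vertex $u$ exists because $x^T\Sigma x>0$. The set $I$ was independent before the latest insertion, so its dependency is unique up to scaling. As $x_u\ne0$, removing $u$ restores independence. Thus at the end $|F\setminus T'|=|I|\le2\Delta$. Also $T'\ne\emptyset$, because $F$ contains the dependent set $J$.

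Write $V_E=X\cup C$ as in Lemma 9. Each moved vertex lies in $D(x)$ for the corresponding $x$, so $T'\subseteq X$. In particular $T'$ avoids $S\supseteq P\setminus T$, and hence $T'\subseteq T$. An unsolved neighbour of $T'$ lies in $P$ by the precondition, and in $V_E$ by Lemma 9. So it lies in $F$.

The recursive call therefore meets the precondition. By induction on $|P|$ it solves exactly $T'$, and so the loop terminates.

In Step 3, the true vector $Ke_a-z$ has the required support by the precondition, and satisfies (10) by (2). Two distinct solutions would differ by a dependency on at most $2\Delta+1$ unsolved vertices of $P$. Step 2 has left no such dependency, so the output is correct.

### 4.4 The number of queries

The size of $P$ at least halves in each recursive call, so there are at most $1+\log_2n$ levels. The sets $T$ on one level are disjoint.

Every call solves at least one vertex in its own Step 3. This is clear if $S=P$. Otherwise $S$ is balanced, and its signatures span $\mathbb R^S$, so $|S|>2\Delta$. Hence $S$ meets $T$, and no landmark belongs to any $T'$.

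There are therefore at most $n$ calls, and

$$\sum_{\text{calls}}|P|\le\sum_{\text{calls}}(|T|+2\Delta)\le n(1+\log_2n)+2\Delta n.$$

In every call $|S|=O(\Delta^2)$. The costs are as follows.

* By Lemma 10, Step 1 costs $O(\Delta^2|P|)$ queries in expectation, conditionally on the past.
* A pass through Step 2 costs $O(\Delta|F|)$ queries, which we charge to the call $\mathrm{Solve}(T',F)$.
* Step 3 costs $O(\Delta^3)$ queries per vertex, and handles each vertex once overall.

The total is $O(\Delta^2n\log n+\Delta^3n)$. This proves Theorem 2. ∎

## 5. Proof of Corollary 3

**Lemma 11.** For every connected $G$, the matrix $K=L+e_re_r^T$ is generic for almost all positive weights. If $G$ is a tree, it is generic for all positive weights.

*Proof.* Fix nonempty $A,B\subseteq V$. By Menger's theorem there are $\kappa(A,B)$ vertex-disjoint $A$–$B$ paths. Let $A'\subseteq A$ and $B'\subseteq B$ be their sets of endpoints. It suffices to show that $\det\Sigma_{A',B'}\ne0$. By Jacobi's identity for complementary minors, this is equivalent to

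$$f(w):=\det K_{V\setminus B',\,V\setminus A'}\ne0.$$

Each nonzero term in the Leibniz expansion of $f$ consists of a system $\mathcal P$ of disjoint paths linking $A'$ to $B'$, together with a permutation of the set $Y(\mathcal P)$ of uncovered vertices. Grouping the terms gives

$$f(w)=\sum_{\mathcal P}\pm\Bigl(\prod_{e\in\mathcal P}w_e\Bigr)\det K_{Y(\mathcal P),Y(\mathcal P)}.$$

Suppose the edges of positive weight form a spanning tree containing our paths, and all other weights are zero. In a tree the system $\mathcal P$ is unique. Indeed, an edge is used exactly when one side of it contains different numbers of vertices of $A'$ and of $B'$. Also $K$ is positive definite for these weights, so its principal minors are positive. The sum thus has exactly one nonzero term.

This proves the claim for trees. In general, our paths extend to a spanning tree of $G$, so $f$ is a nonzero polynomial and its zero set has measure zero. There are only finitely many pairs $A,B$. ∎

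Part 2 of Corollary 3 follows from Lemma 11, Theorem 2 and (5).

For part 1, we use a theorem of Bastide and Groenland [3]. For fixed $\Delta\ge3$ and large $n$, every randomized algorithm needs $\Omega(\Delta n\log_\Delta n)$ expected distance queries to reconstruct unweighted $n$-vertex trees of maximum degree $\Delta$.

On such a tree, resistance equals distance, and the matrix (3) is generic by Lemma 11. By (5), a covariance algorithm using $Q$ queries gives a distance algorithm using at most $Q+n-1$ queries. Hence $Q=\Omega(n\log n)$, matching Theorem 2. ∎

## 6. What remains open

For bounded degree and worst-case weights, the resistance query complexity now lies between $\Omega(n\log n)$ and $O((n\log n)^{3/2})$. We do not close this gap. Theorem 2 does not cover all unweighted graphs, because symmetries can violate (1). Both algorithms also rely on exact answers, and we make no claim about noisy oracles.
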